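\documentclass[11pt]{article}
\usepackage{mathrsfs,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\pr{\textsf{P}}
\def\ep{\textsf{E}}
\def\Sbep{\widehat{\mathbb E}}
\def\upCapc{\widehat{\mathbb V}}
\def\outCapc{\widehat{\mathbb V}^{\ast}}
\def\VP{\mathbb V^{\mathscr P}}
\def\VQ{\mathbb V^{\mathscr Q}}
\def\R{\mathbb R}
\def\K{\mathbb K}
\def\dist{\operatorname{dist}}
\def\Var{\operatorname{Var}}

\begin{document}

\begin{center}{\LARGE\bf A transfer principle for the strong limit theorems\\[2mm] under sub-linear expectations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{~}
\begin{abstract}
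\noindent{\bf Abstract:}
Independence under a sub-linear expectation allows the law of each summand to be chosen after the earlier summands have been observed. We prove that this freedom does not affect the quasi-sure limit set of bounded normalized sums. Let $S_n$ be the partial sums of any independent sequence of tight random vectors in $\R^d$, and let $a_n\nearrow\infty$ be arbitrary. If $S_n/a_n$ is almost surely bounded whenever the laws are chosen in advance, then it converges quasi-surely to a compact set, and this set is the almost sure cluster set under a single product measure. No moment condition, identical distribution or continuity of the capacities is assumed. Thus classical strong laws and laws of the iterated logarithm transfer with their exact constants and cluster sets. The proof rests on a comparison inequality for the capacity of hitting arbitrary sets, whose constant depends neither on the number of summands nor on how rare the event is. We also obtain series criteria for the cluster set and for the strong law of large numbers.

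{\bf Keywords:} sub-linear expectation, capacity, product measure, cluster set, law of large numbers, law of the iterated logarithm

{\bf AMS 2020 subject classifications:} 60F15, 60E15, 60F10
\end{abstract}

\section{Introduction and notations.}

Consider independent random vectors $X_1,X_2,\ldots$ in $\R^d$ under a probability $\pr$, their sums $S_n=\sum_{i=1}^nX_i$, and constants $0<a_n\nearrow\infty$. Write $C\{x_n\}$ for the set of limit points of a sequence. By the zero-one law there is a non-random closed set $\K$ with
\begin{equation}\label{eq:classical}
\pr\left(C\Big\{\frac{S_n}{a_n}\Big\}=\K\right)=1
\end{equation}
(cf. Kesten (1970)). The strong law of large numbers and the law of the iterated logarithm both assert that $S_n/a_n$ is bounded and give information about $\K$. For non-identical distributions, necessary and sufficient conditions are due to Prokhorov (1950), Nagaev (1972) and Martikainen (1979) for the first law, and to Martikainen and Petrov (1977) for the second. The set $\K$ need not be convex, even for identically distributed vectors; see Einmahl and Kuelbs (2014).

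Under a sub-linear expectation $\Sbep$, the vector $X_n$ has a family $\mathcal P_n$ of possible laws. Independence in the sense of Peng (2019) means that the law of $X_n$ may be selected from $\mathcal P_n$ as a function of $X_1,\ldots,X_{n-1}$. This feedback changes the weak limit theorems: it is why the $G$-normal distribution is not a supremum of Gaussian laws.

The strong limit theorems have been established one at a time. For identically distributed variables, Chen (2016) and Zhang (2016) proved strong laws of large numbers. Zhang (2021a) showed, for regular $\Sbep$, that a finite Choquet first moment is necessary and sufficient, and he found the cluster set of $S_n/n$ in $\R^d$. Zhang (2021b) proved laws of the iterated logarithm, including Wittmann-type theorems for non-identical distributions. Further developments are in Gu and Zhang (2022), Kozlov (2026) and Zhang and Song (2026). These results use moment conditions and particular normalizations.

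A main tool of Zhang (2021a) is that every product measure with marginals in the $\mathcal P_n$ is dominated by the upper capacity. So whatever happens under a product measure also happens under $\Sbep$. The purpose of this paper is to prove the converse for normalized sums. We show that, if $S_n/a_n$ is almost surely bounded under each such product measure, then there is one of them, $Q^*$, whose set $\K$ in \eqref{eq:classical} satisfies
$$\dist\Big(\frac{S_n}{a_n},\K\Big)\to0\quad\text{quasi-surely}.$$
The summands and the normalization are otherwise arbitrary. The problem of finding the quasi-sure limit set is thereby reduced to a problem about classical independent sums. Examples show that neither boundedness nor finite dimension can be dropped.

Our main tool is a comparison inequality (Theorem \ref{th:comp}). Within a bounded region, feedback can raise the probability of hitting a set by at most a constant factor, provided the set is slightly enlarged. Two kinds of earlier results are related. Decoupling inequalities for tangent sequences (Hitczenko (1994), de la Pe\~na and Gin\'e (1999)) compare moments and norms of adapted and conditionally independent sums. They lose a factor in the size of the sum, so they do not determine the limit set. Brand\~ao et al. (2020) proved that an adaptive adversary does not change the error exponents in testing between two fixed convex sets of laws. That result concerns the exponential rate, whereas the Borel-Cantelli lemma requires probabilities up to a constant factor.

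\medskip
We now fix the notations, following Peng (2019). Let $\mathscr H$ be a linear space of real functions on $\Omega$ which is closed under composition with locally Lipschitz functions whose local Lipschitz constants grow at most polynomially. A sub-linear expectation $\Sbep:\mathscr H\to[-\infty,\infty]$ is monotone, constant preserving, sub-additive and positively homogeneous. We write $C_{b,Lip}$ for the bounded Lipschitz functions. Random vectors $X_1,X_2,\ldots$ with components in $\mathscr H$ are \emph{independent} if, for all $n$ and $\varphi\in C_{b,Lip}$,
$$\Sbep[\varphi(X_1,\ldots,X_{n+1})]=\Sbep\Big[\Sbep[\varphi(z,X_{n+1})]\big|_{z=(X_1,\ldots,X_n)}\Big].$$
For $A\subset\Omega$ put
$$\upCapc(A)=\inf\{\Sbep[\xi]:I_A\le\xi\in\mathscr H\},\qquad
\outCapc(A)=\inf\Big\{\sum_{n}\upCapc(A_n):A\subset\bigcup_nA_n\Big\}.$$
A property holds \emph{quasi-surely} (q.s.) if it fails only on a set with $\outCapc=0$. Since $\outCapc$ is countably sub-additive and $\outCapc\le\upCapc$, the condition $\sum_n\upCapc(A_n)<\infty$ implies that q.s. only finitely many $A_n$ occur.

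Throughout, $\{X_n\}$ is an independent sequence in $\R^d$ and each $X_n$ is \emph{tight}, that is, $\upCapc(|X_n|>c)\to0$ as $c\to\infty$. Write $\mu[f]=\int f\,d\mu$, and let $\mathcal P_n$ be the set of probability measures $\mu$ on $\R^d$ with $\mu[\varphi]\le\Sbep[\varphi(X_n)]$ for all $\varphi\in C_{b,Lip}$. This set is convex. By Proposition 2.1 of Zhang (2021a) it is weakly compact, and
\begin{equation}\label{eq:rep}
\Sbep[\varphi(X_n)]=\sup_{\mu\in\Theta_n}\mu[\varphi],\qquad\varphi\in C_{b,Lip},
\end{equation}
holds with $\Theta_n=\mathcal P_n$. We fix any families $\Theta_n\subset\mathcal P_n$ for which \eqref{eq:rep} holds, and define
$$\mathscr Q=\{\mu_1\times\mu_2\times\cdots:\ \mu_n\in\Theta_n\},\qquad \VQ(B)=\sup_{Q\in\mathscr Q}Q(B).$$
On $(\R^d)^\infty$ we denote the coordinates and their sums by $X_n$ and $S_n$ as well. A law on this space is \emph{admissible} if, for each $n$, the conditional law of $X_n$ given $X_1,\ldots,X_{n-1}$ belongs to $\mathcal P_n$ almost surely. Every $Q\in\mathscr Q$ is admissible.

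To state lower bounds on $\Omega$ itself we use the following condition.
\begin{description}
\item[\rm(CC)] There is a family $\mathscr P$ of probability measures on $\sigma(\mathscr H)$ with $\Sbep[Y]=\max_{P\in\mathscr P}P[Y]$ for bounded $Y\in\mathscr H$. Moreover, for bounded $Y_1,Y_2,\ldots\in\mathscr H$, every sequence in $\mathscr P$ has a subsequence along which the finite-dimensional laws of $(Y_i)$ converge weakly to those under some $P\in\mathscr P$.
\end{description}
This is condition (a) in Lemma 2.3 of Zhang (2021a), where it is shown to follow from the regularity of $\Sbep$. Under (CC) we put $\VP=\sup_{P\in\mathscr P}P$, so that $\VP\le\outCapc\le\upCapc$ on $\sigma(\mathscr H)$.

Finally, $|\cdot|$ is the Euclidean norm, $A^\epsilon=\{z:\dist(z,A)<\epsilon\}$, $\Var(Z)=\ep|Z-\ep Z|^2$, and $X^{(c)}$ is obtained by truncating each coordinate of $X$ to $[-c,c]$.

\section{Basic Tools}

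Let $\mathcal M_1,\ldots,\mathcal M_n$ be non-empty convex sets of laws on $\R^d$. A \emph{strategy} for these sets is a law $P$ on $(\R^d)^n$ under which $X_k$ has conditional law $\kappa_k=\kappa_k(X_1,\ldots,X_{k-1})$, where $\kappa_k$ is a Borel map taking finitely many values, all in $\mathcal M_k$.

The first lemma passes between capacities and probability measures. It is essentially known (cf. Zhang (2021a) and Hu, Li and Li (2021)).

\begin{lemma}\label{lem:link}
Let $U\subset(\R^d)^n$ be open.
\begin{description}
\item[\rm(a)] If $P$ is admissible, then $P(U)\le\upCapc((X_1,\ldots,X_n)\in U)$. If $P$ is also a product measure, then $P(U)\le\VQ(U)$.
\item[\rm(b)] If $\dist(F,U^c)>0$, then $\upCapc((X_1,\ldots,X_n)\in F)\le\sup_PP(U)$, where $P$ ranges over the strategies for $\mathcal P_1,\ldots,\mathcal P_n$.
\item[\rm(c)] Under (CC), $P(B)\le\VP((X_1,X_2,\ldots)\in B)$ for all admissible $P$ and Borel $B\subset(\R^d)^\infty$.
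\end{description}
\end{lemma}

{\bf Proof}. For $\varphi\in C_{b,Lip}$ put $\varphi_n=\varphi$ and
$$\varphi_{k-1}(z_1,\ldots,z_{k-1})=\max_{\mu\in\mathcal P_k}\mu[\varphi_k(z_1,\ldots,z_{k-1},\cdot)].$$
These functions are bounded and Lipschitz, and $\varphi_0=\Sbep[\varphi(X_1,\ldots,X_n)]$ by independence. Successive conditioning gives $P[\varphi]\le\varphi_0$ for admissible $P$. For a product measure, \eqref{eq:rep} lets us replace the marginals one at a time by members of $\Theta_k$, with an arbitrarily small decrease of the integral. Letting $0\le\varphi\nearrow I_U$ proves (a).

For (b), take $I_F\le\varphi\le I_U$ and $\delta>0$. Since $\mathcal P_k$ is compact in the bounded Lipschitz metric, the maximum defining $\varphi_{k-1}$ is attained within $\delta$ on a fixed finite subset of $\mathcal P_k$. Selecting the first maximizer in that subset gives a strategy with $P[\varphi]\ge\varphi_0-n\delta$.

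For (c), we may assume that $B$ is compact. Let $B_m$ be its projection on the first $m$ coordinates, and let $f_m(z)=(1-m\dist((z_1,\ldots,z_m),B_m))^+$. Then $f_m\searrow I_B$. Put $Y_m=f_m(X_1,X_2,\ldots)$ and choose $P_m\in\mathscr P$ with $P_m[Y_m]=\Sbep[Y_m]\ge P(B)$. Then $P_m[Y_i]\ge P(B)$ for $i\le m$. By (CC) some $P_\infty\in\mathscr P$ satisfies $P_\infty[Y_i]\ge P(B)$ for all $i$. Now let $i\to\infty$. $\Box$

\medskip
The second lemma says that a sum of small vectors is not too unlikely to be near its mean. For random signs such a bound is due to Beck (1983). The test function below is a standard device (cf. Cohn and Elkies (2003)).

\begin{lemma}\label{lem:local}
There are $\eta_d,\gamma_d>0$ such that independent centered vectors $Z_1,\ldots,Z_n$ in $\R^d$ with $|Z_k|\le\eta_d$ satisfy
$$\pr\Big(\Big|\sum_kZ_k\Big|\le\frac12\Big)\ge\gamma_d\Big(1+\sum_k\ep|Z_k|^2\Big)^{-d/2}.$$
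\end{lemma}

{\bf Proof}. Let $h$ be smooth and even, positive on $\{|t|<1/2\}$ and zero elsewhere. Then $g=h*h$ is non-negative, is supported in the unit ball, and is at least some $\gamma>0$ on $\{|t|\le1/2\}$. Its Fourier transform is $\hat g=\hat h^2\ge0$. For $r>0$,
$$\phi(s):=\Big(1-\frac{|s|^2}{r^2}\Big)\hat g(s)=\int e^{i\langle t,s\rangle}(g+r^{-2}\Delta g)(t)\,dt\quad\text{satisfies}\quad\phi(s)\le\hat g(0)I\{|s|\le r\}.$$
Suppose $|Z_k|\le\delta\le1/2$. Let $f$ be the characteristic function of $Z=\sum Z_k$, and put $\sigma^2(t)=\sum\ep\langle t,Z_k\rangle^2$. For $|t|\le1$, Taylor's formula applied to each factor gives $|\log f(t)+\sigma^2(t)/2|\le\delta\sigma^2(t)/3$. Hence
$$|f|\le e^{-\sigma^2/8},\qquad|f-e^{-\sigma^2/2}|\le\frac{\delta\sigma^2}3e^{-\sigma^2/3}\le\delta e^{-\sigma^2/8}.$$
Let $J=\int_{|t|\le1/2}e^{-\sigma^2(t)/2}dt$. By scaling, $\int_{|t|\le1}e^{-\sigma^2(t)/8}dt=2^dJ$. Therefore
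$$\ep\phi(Z)\ge\gamma J-\big(\delta\|g\|_\infty+r^{-2}\|\Delta g\|_\infty\big)2^dJ\ge\gamma J/2$$
for suitable $\delta$ and $r$ depending only on $d$. Since $\sigma^2(t)\le|t|^2\sum\ep|Z_k|^2$, the integral $J$ is at least a constant times $(1+\sum\ep|Z_k|^2)^{-d/2}$. This bounds $\pr(|Z|\le r)$ from below. Apply the bound to the vectors $2rZ_k$. $\Box$

\medskip
In the rest of this section $L\ge1$, all laws are supported in $\{|z|\le L\}$, and $S=S_n$. Fix $\eta=\min\{\eta_d/3,1/(3d)\}$ and call a step $X_k$ \emph{large} if $|X_k|>\eta$. Divide $\{\eta<|z|\le L\}$ into $H=H(d,L)$ Borel \emph{cells} of diameter at most $\eta$.

For $N\ge1$, take a partition of $\{1,\ldots,n\}$ into classes $G_1,\ldots,G_N$, and cells $\Delta_1,\ldots,\Delta_N$, not necessarily distinct. The event
$$E=\{\text{for each $i$, exactly one step with index in $G_i$ is large, and it lies in }\Delta_i\}$$
is called a \emph{pattern of size $N$}. The pattern of size $0$ is the event that no step is large. For a product measure $\mu=\mu_1\times\cdots\times\mu_n$ and $x\in\R^d$, define the Chernoff bound
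$$\Psi(\mu,E,x)=\inf_{\lambda\in\R^d}e^{|\lambda|}\mu\big[e^{\langle\lambda,S-x\rangle}I_E\big].$$

The next lemma removes the feedback. Averaging under the conditioned law goes back to Csisz\'ar (1984), and \eqref{eq:gurvits} is the one-variable step in the capacity method of Gurvits (2008).

\begin{lemma}\label{lem:feedback}
Let $P$ be a strategy, $E$ a pattern of size $N$, and $x\in\R^d$. There is a product measure $\mu$ with $\mu_k\in\mathcal M_k$ such that
$$P(E,\,|S-x|\le1)\le e^N\Psi(\mu,E,x).$$
\end{lemma}

{\bf Proof}. Let $F=E\cap\{|S-x|\le1\}$ and assume $P(F)>0$. Define $\mu_k=P[\kappa_k\mid F]$. This is a finite convex combination of members of $\mathcal M_k$, so $\mu_k\in\mathcal M_k$. Given $\lambda$ and $u_1,\ldots,u_N>0$, put
$$w_k(z)=e^{\langle\lambda,z\rangle}\big(I\{|z|\le\eta\}+u_iI\{z\in\Delta_i\}\big),\qquad k\in G_i,$$
with the second term omitted when $N=0$. Let $m_k=\kappa_k[w_k]$. The product $\prod_kw_k(X_k)/m_k$, read as zero if some $m_k$ vanishes, has $P$-expectation at most $1$. Almost surely on $F$, every $m_k$ is positive and
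$$\prod_kw_k(X_k)=e^{\langle\lambda,S\rangle}\prod_iu_i\ge e^{\langle\lambda,x\rangle-|\lambda|}\prod_iu_i.$$
The function $1/(m_1\cdots m_n)$ is convex on the positive orthant, and $P[m_k\mid F]=\mu_k[w_k]$. Jensen's inequality under $P(\cdot\mid F)$ thus yields
\begin{equation}\label{eq:jensen}
P(F)\le e^{|\lambda|-\langle\lambda,x\rangle}\prod_iu_i^{-1}\prod_k\mu_k[w_k].
\end{equation}
This proves the case $N=0$. For $N\ge1$ and $k\in G_i$, write $\mu_k[w_k]=s_k+u_it_k$, where $s_k$ and $t_k$ are the integrals of $e^{\langle\lambda,z\rangle}$ over $\{|z|\le\eta\}$ and over $\Delta_i$. We have
\begin{equation}\label{eq:gurvits}
\inf_{u>0}\frac1u\prod_{k\in G_i}(s_k+ut_k)\le e\sum_{k\in G_i}t_k\prod_{k'\in G_i\setminus\{k\}}s_{k'}.
\end{equation}
Indeed, if all $s_k>0$, use $1+y\le e^y$ and let $1/u$ decrease to $\sum t_k/s_k$. In general, replace $s_k$ by $s_k+\delta$ and let $\delta\to0$. The product over $i$ of the sums in \eqref{eq:gurvits} is $\mu[e^{\langle\lambda,S\rangle}I_E]$. Since $\mu$ does not depend on $\lambda$ or the $u_i$, minimizing \eqref{eq:jensen} completes the proof. $\Box$

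\medskip
For product measures the Chernoff bound can be reversed.

\begin{lemma}\label{lem:reverse}
Let $\mu$ be a product measure, $v=\sum_k\mu_k[|z|^2]$, and $E$ a pattern of size $N$. For all $x\in\R^d$,
$$\Psi(\mu,E,x)\le\gamma_d^{-2}(1+N)^{d/2}(1+2v)^{d/2}\,\mu(E,\,|S-x|\le4).$$
\end{lemma}

{\bf Proof}. Assume $\Psi=\Psi(\mu,E,x)>0$, and let $\Lambda(\lambda)=\log\mu[e^{\langle\lambda,S-x\rangle}I_E]$. Since $\Lambda(\lambda)+3|\lambda|\ge\log\Psi+2|\lambda|$, the left side attains its minimum at some $\lambda$, which we now fix. Let $\tilde\mu$ be the probability measure proportional to $e^{\langle\lambda,S\rangle}I_E\,d\mu$, and let $y=\tilde\mu[S]=x+\nabla\Lambda(\lambda)$. By minimality, $|y-x|\le3$ and $\langle\lambda,y-x\rangle=-3|\lambda|$. On $\{|S-y|\le1\}$ we therefore have $|S-x|\le4$ and $\langle\lambda,S-x\rangle\le-2|\lambda|$. It follows that
\begin{equation}\label{eq:tilt}
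\mu(E,\,|S-x|\le4)\ge e^{\Lambda(\lambda)+2|\lambda|}\tilde\mu(|S-y|\le1)\ge\Psi e^{|\lambda|}\tilde\mu(|S-y|\le1).
\end{equation}

The classes are independent under $\tilde\mu$. Let $J_i$ be the index of the large step in $G_i$, and let $\mathcal G=\sigma(J_i,X_{J_i};\,i\le N)$. Given $\mathcal G$, the other steps are independent, with laws $\tilde\mu_k$ proportional to $e^{\langle\lambda,z\rangle}I\{|z|\le\eta\}\mu_k(dz)$. Let $r_k$ be the mean of $\tilde\mu_k$. If $\mu_k(|z|\le\eta)=0$, then $k$ is almost surely one of the $J_i$, and we take $\tilde\mu_k=\delta_0$. Then
$$\tilde\mu[S\mid\mathcal G]=\sum_kr_k+\sum_{i=1}^N(X_{J_i}-r_{J_i}).$$
The last $N$ terms are independent, and each takes values in a set of diameter at most $3\eta\le\eta_d\wedge1$. By Lemma \ref{lem:local},
$$\tilde\mu\big(|\tilde\mu[S\mid\mathcal G]-y|\le1/2\big)\ge\gamma_d(1+N)^{-d/2}.$$
Next, whenever $\mu_k(|z|\le\eta)>0$,
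$$\tilde\mu_k[|z|^2]\le e^{2\eta|\lambda|}\mu_k\big[|z|^2\,\big|\,|z|\le\eta\big]\le2e^{2\eta|\lambda|}\mu_k[|z|^2].$$
The last step is clear if $\mu_k(|z|\le\eta)\ge1/2$, and otherwise it follows from $\mu_k[|z|^2]\ge\eta^2/2$. Applying Lemma \ref{lem:local} conditionally, and using $d\eta\le1$, we get
$$\tilde\mu\big(|S-\tilde\mu[S\mid\mathcal G]|\le1/2\,\big|\,\mathcal G\big)\ge\gamma_d(1+2ve^{2\eta|\lambda|})^{-d/2}\ge\gamma_de^{-|\lambda|}(1+2v)^{-d/2}.$$
Multiply the two lower bounds and insert the result in \eqref{eq:tilt}. $\Box$

\medskip
So far we lose an exponential factor in the number of large steps. The next lemma pays for this loss. Its proof deletes a set of steps whose sum is almost zero but which carries a fixed proportion of $W=\sum_k|X_k|^2$.

\begin{lemma}\label{lem:thin}
Let $\mu$ be a product measure, $\beta_k\ge|\mu_k[z]|+\mu_k[|z|^2]$, $\sum_k\beta_k\le L$ and $|x|\le L$. For every $\theta>0$,
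$$\mu\big[e^{\theta W}I\{|S-x|\le4\}\big]\le C(d,L,\theta)\,\mu(|S-x|\le6).$$
\end{lemma}

{\bf Proof}. For $D\subset\{1,\ldots,n\}$, let $S_D$, $W_D$ and $\beta_D$ be the sums over $k\in D$ of $X_k$, $|X_k|^2$ and $\beta_k$. On an auxiliary probability space, let $D_0=\{1,\ldots,n\}$, and obtain $D_i$ from $D_{i-1}$ by keeping each element independently with probability $1/2$.

Fix values of $X_1,\ldots,X_n$ with $|S-x|\le4$. Put $v_k=(X_k,|X_k|^2,\beta_k)\in\R^{d+2}$ and $v(D)=\sum_{k\in D}v_k$. Then $|v_k|\le3L^2$ and $\sum|v_k|^2\le(1+L^2)W+L^2$. Given $D_{i-1}$, the vector $v(D_i)-v(D_{i-1})/2$ is a sum of independent centered vectors $\pm v_k/2$. By Lemma \ref{lem:local} in dimension $d+2$, after scaling, there are $b,c>0$ depending only on $d$ and $L$ such that
$$\pr\big(|v(D_i)-v(D_{i-1})/2|\le b\,\big|\,D_{i-1}\big)\ge c(1+W)^{-(d+2)/2}.$$
Choose $r_0$ with $2^{-r_0}(L+4)\le1/16$. Cover the ball of radius $2b$ in $\R^{d+2}$ by $r_1$ sets of diameter at most $1/16$, and let $r=r_0+r_1$. With probability at least $c^r(1+W)^{-r(d+2)/2}$, all the vectors
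$$e_i=v(D_i)-2^{-i}v(D_0),\qquad i\le r,$$
have norm at most $2b$. In that case two indices $r_0\le i<i'\le r$ satisfy $|e_i-e_{i'}|\le1/16$. For $D=D_i\setminus D_{i'}$ we have $v(D)=\tau v(D_0)+e_i-e_{i'}$ with $2^{-r}\le\tau\le2^{-r_0}$. Hence
\begin{equation}\label{eq:good}
|S_D|\le1/8,\qquad\beta_D\le1/8,\qquad W\le2^r(W_D+1).
\end{equation}

Now let $D=D_i\setminus D_{i'}$, where the pair $r_0\le i<i'\le r$ is chosen uniformly at random. The law of $D$ does not depend on $X_1,\ldots,X_n$. We have shown that \eqref{eq:good} has probability at least $r^{-2}c^r(1+W)^{-r(d+2)/2}\ge c'e^{-W}$, where $c'=c'(d,L)>0$. With $\theta'=2^r(\theta+1)$ this gives, for all values of the $X_k$,
$$e^{\theta W}I\{|S-x|\le4\}\le\frac1{c'}\,\ep\Big[e^{\theta'(W_D+1)}I\{|S_{D^c}-x|\le5\}I\{\beta_D\le1/8\}\Big].$$
Integrate with respect to $\mu$. For fixed $D$, the variables $W_D$ and $S_{D^c}$ are independent, and
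$$\mu[e^{\theta'W_D}]\le\prod_k\big(1+e^{\theta'L^2}\mu_k[|z|^2]\big)\le\exp\{Le^{\theta'L^2}\}.$$
If $\beta_D\le1/8$, then $\mu[|S_D|^2]\le\beta_D^2+\beta_D<1/2$, so $\mu(|S_D|\le1)\ge1/2$. By independence, $\mu(|S_{D^c}-x|\le5)\le2\mu(|S-x|\le6)$. The lemma follows. $\Box$

\medskip
The last three lemmas combine as follows.

\begin{proposition}\label{prop:ball}
Let $\beta_k=\sup_{\mu\in\mathcal M_k}(|\mu[z]|+\mu[|z|^2])$ and suppose $\sum_k\beta_k\le L$. For every strategy $P$ and $|x|\le L$,
$$P(|S-x|\le1)\le C(d,L)\sup_\mu\mu(|S-x|\le6),$$
where $\mu$ ranges over the product measures with $\mu_k\in\mathcal M_k$.
\end{proposition}

{\bf Proof}. Let $p_N$ be the $P$-probability that $|S-x|\le1$ and exactly $N$ steps are large. For $N\ge1$, assign the indices $1,\ldots,n$ independently and uniformly to $N$ classes. Any $N$ given indices fall in distinct classes with probability $N!/N^N\ge e^{-N}$, and there are $H^N$ choices of cells. So some pattern $E$ of size $N$ satisfies
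$$p_N\le(eH)^NP(E,\,|S-x|\le1).$$
This also holds for $N=0$. By Lemmas \ref{lem:feedback} and \ref{lem:reverse}, there is a product measure $\mu$ with $\mu_k\in\mathcal M_k$ such that
$$p_N\le C(d,L)(e^2H)^N(1+N)^{d/2}\mu(E,\,|S-x|\le4).$$
On $E$ we have $W\ge\eta^2N$. Lemma \ref{lem:thin}, with $\theta$ defined by $e^{\theta\eta^2}=2e^2H$, gives
$$p_N\le C(d,L)2^{-N}(1+N)^{d/2}\mu(|S-x|\le6).$$
Sum over $N$. $\Box$

\section{The transfer principle}

Our first theorem is the comparison inequality. It assumes nothing beyond independence and tightness.

\begin{theorem}\label{th:comp}
For all $n$, all $0<\epsilon\le R$ and all sets $A_1,\ldots,A_n\subset\R^d$,
\begin{equation}\label{eq:comp}
\upCapc\Big(\bigcup_{m\le n}\{S_m\in A_m\}\Big)\le\Gamma\Big\{\max_{m\le n}\VQ(S_m\in A_m^\epsilon)+\VQ\Big(\max_{m\le n}|S_m|>R\Big)\Big\},
\end{equation}
where $\Gamma=\Gamma(d,R/\epsilon)$ is finite and depends only on $d$ and $R/\epsilon$.
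\end{theorem}

\begin{remark}\rm
The constant must depend on both arguments. Let $X_1$ be uniform on $G=2\epsilon\mathbb Z^d\cap\{|z|\le R/2\}$, let $\Theta_2=\{\delta_z:z\in G\}$, and take $A_1=\emptyset$, $A_2=\{|z|<\epsilon\}$. The left side of \eqref{eq:comp} equals $1$, because the second step can cancel the first. The expression in braces equals $1/\#G$. So $\Gamma$ grows at least like $(R/\epsilon)^d$. Our upper bound is far larger, and we do not know the optimal growth.
\end{remark}

Now let $0<a_n\nearrow\infty$, where the sequence need not be strictly increasing. For $j\in\mathbb Z$ put
$$n_j=\#\{n:a_n\le2^j\},\qquad\mathcal I_j=\{n:n_{j-1}<n\le n_j\}.$$
Thus $2^{j-1}<a_n\le2^j$ for $n\in\mathcal I_j$. A maximum over an empty block is taken to be $0$. Centering constants can be absorbed in the $X_n$. The following is the main result.

\begin{theorem}\label{th:main}
Suppose that
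\begin{equation}\label{eq:bounded}
\limsup_{n\to\infty}\frac{|S_n|}{a_n}<\infty\quad Q\text{-a.s. for every }Q\in\mathscr Q.
\end{equation}
Then there is a non-empty compact set $\K\subset\R^d$ with the following properties.
\begin{description}
\item[\rm(a)] $\dist(S_n/a_n,\K)\to0$ quasi-surely, and almost surely under every admissible law.
\item[\rm(b)] There is a product measure $Q^*\in\mathscr Q$ with $Q^*(C\{S_n/a_n\}=\K)=1$. If (CC) holds, then for $\mathbb V=\VP$, $\outCapc$ or $\upCapc$,
$$\mathbb V\left(C\Big\{\frac{S_n}{a_n}\Big\}=\K\right)=1.$$
\item[\rm(c)] A point $x$ belongs to $\K$ if and only if, for every $\epsilon>0$ and all sufficiently large $l$,
\begin{equation}\label{eq:Sigma}
\Sigma(x,\epsilon,l):=\sum_j\max_{n\in\mathcal I_j}\VQ\left(\Big|\frac{S_n-S_{n_{j-l}}}{a_n}-x\Big|<\epsilon\right)=\infty.
\end{equation}
\end{description}
\end{theorem}

The next corollary holds with or without \eqref{eq:bounded}.

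\begin{corollary}\label{cor:limsup}
Let $\|\cdot\|$ be a norm on $\R^d$. For $Q\in\mathscr Q$, let $\sigma(Q)\in[0,\infty]$ be the $Q$-a.s. value of $\limsup\|S_n\|/a_n$. Then $\sigma=\sup_{Q\in\mathscr Q}\sigma(Q)$ is attained, and $\limsup\|S_n\|/a_n\le\sigma$ q.s. Under (CC),
$$\VP\Big(\limsup_{n\to\infty}\frac{\|S_n\|}{a_n}=\sigma\Big)=1.$$
\end{corollary}

Indeed, either some $\sigma(Q)$ is infinite and Lemma \ref{lem:link}(c) applies, or \eqref{eq:bounded} holds and $\sigma=\max_{x\in\K}\|x\|$.

\begin{remark}\rm
To use Theorem \ref{th:main}, one applies a classical theorem under each $Q\in\mathscr Q$ and takes the union of the cluster sets. For example, let the $X_n$ be identically distributed with $\int_0^\infty\upCapc(|X_1|>t)dt<\infty$, and take $a_n=n$, $\Theta_n=\mathcal P_1$. Under every $Q$ the summands have tails dominated by one integrable function, so $(S_n-Q[S_n])/n\to0$ a.s. Hence $\K$ is the set of means of the laws in $\mathcal P_1$, which is the cluster set found by Zhang (2021a). In general $\K$ need not be convex or connected. If $a_n=3^n$ and $X_n$ is uniform on $\{0,2\cdot3^{n-1}\}$, it is the Cantor set.
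\end{remark}

\begin{remark}\rm
Condition \eqref{eq:bounded} cannot be dropped, even for bounded identically distributed vectors. Let $\xi$ be uniform on $\{-1,1\}^3$, let $\Theta_n$ consist of the laws of $\xi+u$ with $u\in\{-1,1\}^3$, and let $a_n=n^{1/10}$. Every $Q\in\mathscr Q$ satisfies $Q(|S_n|\le n^{1/8})=O(n^{-9/8})$, so $C\{S_n/a_n\}$ is empty $Q$-a.s. But the admissible choice $u_{n+1}=-\xi_n$ gives $S_n=u_1+\xi_n$, and then $S_n/a_n\to0$.

Finite dimension cannot be dropped either. In $\ell^2$, take $a_{2j-1}=a_{2j}=j!$. Let $X_{2j-1}/j!$ be uniform on the basis vectors $e_1,\ldots,e_{2^j}$, and let $X_{2j}/j!$ be any one of their negatives. The sequence $S_n/a_n$ is bounded, and feedback can make every $S_{2j}$ vanish. Under a product measure the $j$-th cancellation has probability $2^{-j}$, so $0$ is almost surely not a limit point.
\end{remark}

When the single summands are negligible, $\K$ can be computed from their individual sub-linear distributions. Consider the condition
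\begin{equation}\label{eq:small}
\sum_{n=1}^\infty\upCapc(|X_n|>c_n)<\infty\quad\text{for some }0<c_n=o(a_n),
\end{equation}
and put $Y_n=X_n^{(c_n)}$.

\begin{theorem}\label{th:explicit}
Suppose that \eqref{eq:bounded} and \eqref{eq:small} hold, and define
$$\psi_n(x,\epsilon)=\inf_{\lambda\in\R^d}e^{-a_n(\langle\lambda,x\rangle-\epsilon|\lambda|)}\prod_{k=1}^n\Sbep\big[e^{\langle\lambda,Y_k\rangle}\big].$$
Then
$$\K=\Big\{x:\ \sum_j\max_{n\in\mathcal I_j}\psi_n(x,\epsilon)=\infty\ \text{ for every }\epsilon>0\Big\}.$$
\end{theorem}

The case $\K=\{0\}$ yields a criterion of the type of Nagaev (1972) for arbitrary independent variables. Vectors can be treated coordinate by coordinate.

\begin{corollary}\label{cor:slln}
Let $d=1$. The following two statements are equivalent.
\begin{description}
\item[\rm(i)] $S_n/a_n\to0$ $Q$-a.s. for every $Q\in\mathscr Q$.
\item[\rm(ii)] There are constants $c_n$ as in \eqref{eq:small} such that, for every $\epsilon>0$ and both signs,
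$$\sum_j\max_{n\in\mathcal I_j}\ \inf_{\lambda\ge0}e^{-\lambda\epsilon a_n}\prod_{k=1}^n\Sbep\big[e^{\pm\lambda Y_k}\big]<\infty.$$
\end{description}
They imply that $S_n/a_n\to0$ quasi-surely. Under (CC) they are also necessary for this.
\end{corollary}

\section{Proofs of the main results}

We need one classical fact. Suppose $Z_1,\ldots,Z_n$ are independent vectors in $\R^d$ with $|Z_k|\le2R$ and $\pr(\max_m|Z_1+\cdots+Z_m|\le R)\ge1/2$. Then
\begin{equation}\label{eq:kol}
\sum_k\Var(Z_k)\le72dR^2,\qquad\max_m|\ep(Z_1+\cdots+Z_m)|\le13\sqrt d\,R.
\end{equation}
Indeed, for independent centered real variables with $|\zeta_k|\le c$, Kolmogorov's converse inequality states that $\pr(\max_m|\zeta_1+\cdots+\zeta_m|\le y)\le(y+c)^2/\sum\ep\zeta_k^2$. Apply it to each coordinate of the symmetrized sequence, with $c=4R$ and $y=2R$. The probability is then at least $1/4$, which gives the first bound. The second follows by Chebyshev's inequality.

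\subsection{The comparison inequality}

{\bf Proof of Theorem \ref{th:comp}}. We first extend Proposition \ref{prop:ball} to hitting probabilities. Under its assumptions, for Borel sets $B_m\subset\{|z|\le L\}$, we claim that
\begin{equation}\label{eq:hit}
P\Big(\bigcup_{m\le n}\{S_m\in B_m\}\Big)\le C(d,L)\max_{m\le n}\sup_\mu\mu(S_m\in B_m^7).
\end{equation}
Divide $\{1,\ldots,n\}$ greedily into at most $16L+1$ intervals such that, in each interval, the $\beta_k$ other than the first have sum at most $1/16$. Cover $\{|z|\le L\}$ by finitely many closed balls of radius $1/2$ with centers in it. Fix one interval and one ball, with center $x$. Let $T$ be the set of $m$ in the interval for which $B_m$ meets the ball. Suppose $T\neq\emptyset$, and let $m^*=\max T$.

Let $\tau$ be the first $m\in T$ with $|S_m-x|\le1/2$, and $\tau=\infty$ if there is none. On $\{\tau<\infty\}$, split $S_{m^*}-S_\tau$ into its drift and its martingale part. Given the past at time $\tau$, its $L^2$ norm is at most $1/16+1/4$. So $|S_{m^*}-S_\tau|\le1/2$ with conditional probability at least $1/2$. By Proposition \ref{prop:ball},
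$$P(\tau<\infty)\le2P(|S_{m^*}-x|\le1)\le C(d,L)\sup_\mu\mu(|S_{m^*}-x|\le6).$$
The last event implies $S_{m^*}\in B_{m^*}^7$. Summing over the intervals and the balls proves \eqref{eq:hit}.

We turn to \eqref{eq:comp}. By scaling, assume $\epsilon=8\le R$. We may also assume that $q=\VQ(\max_m|S_m|>R)\le1/2$. By Lemma \ref{lem:link}(b), it suffices to bound $P(U)$, where $P$ is a strategy for the $\mathcal P_k$ and $U=\bigcup_m\{S_m\in A_m^1\}$.

By Lemma \ref{lem:link}(a), every product measure $\mu$ with $\mu_k\in\mathcal P_k$ satisfies
\begin{equation}\label{eq:stay}
\prod_k\mu_k(|z|\le2R)\ge\mu\Big(\max_m|S_m|\le R\Big)\ge1-q.
\end{equation}
Hence $\sum_k\sup_{\mu\in\mathcal P_k}\mu(|z|>2R)\le-\log(1-q)\le2q$. Let $\mathcal M_k$ consist of the laws in $\mathcal P_k$ conditioned on $\{|z|\le2R\}$. This set is convex. Conditioning each kernel of $P$ in this way gives a strategy $P'$ for the $\mathcal M_k$, and
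\begin{equation}\label{eq:cond}
P(U)\le2q+P'(U).
\end{equation}
By \eqref{eq:stay} and Lemma \ref{lem:link}(a), each product measure $\mu'$ with $\mu_k'\in\mathcal M_k$ satisfies
\begin{equation}\label{eq:muprime}
\mu'\Big(\max_m|S_m|\le R\Big)\ge\frac12,\qquad\mu'(O)\le2\VQ(O)\ \text{ for open }O.
\end{equation}

So \eqref{eq:kol} holds under every such $\mu'$. Let $b_k$ be the mean of a fixed member of $\mathcal M_k$. Apply \eqref{eq:kol} to marginals which nearly maximize the variance, and then to marginals which nearly maximize or minimize one coordinate of the mean. We obtain
$$\sum_k\sup_{\mu\in\mathcal M_k}\Var(\mu)\le72dR^2,\qquad\sum_k\sup_{\mu\in\mathcal M_k}|\mu[z]-b_k|\le26d^{3/2}R,\qquad\Big|\sum_{k\le m}b_k\Big|\le13\sqrt d\,R.$$
Also $\mu[|z-b_k|^2]\le\Var(\mu)+4R|\mu[z]-b_k|$. Thus the shifted steps $X_k-b_k$ satisfy the assumptions of Proposition \ref{prop:ball} for some $L=L(d,R)\ge(4+13\sqrt d)R$.

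Put $B_m=(A_m^1\cup\{|z|>2R\})\cap\{|z|\le4R\}$. Under $P'$ the steps have norm at most $2R$. So on $U$, at the first time $m$ when $S_m\in A_m^1\cup\{|z|>2R\}$, we have $S_m\in B_m$. Apply \eqref{eq:hit} to the shifted steps and the sets $B_m-\sum_{k\le m}b_k$. With \eqref{eq:muprime} this gives
$$P'(U)\le C(d,R)\max_m\VQ(S_m\in B_m^7).$$
Since $B_m^7\subset A_m^8\cup\{|z|>R\}$, this and \eqref{eq:cond} prove \eqref{eq:comp}. $\Box$

\subsection{The strong limit theorems}

{\bf Proof of Theorem \ref{th:main}}. In this proof, ``surely'' means both quasi-surely and almost surely under every admissible law. Suppose that events $O_j$ are given by open sets in finitely many coordinates and that $\sum\upCapc(O_j)<\infty$. Then surely only finitely many of them occur, by Lemma \ref{lem:link}(a).

\emph{Step 1: boundedness.} Let $M_j=\max_{n\in\mathcal I_j}|S_n-S_{n_{j-1}}|$. There is $R\ge1$ with
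\begin{equation}\label{eq:blocks}
\sum_j\VQ(M_j>R2^j)<\infty.
\end{equation}
Otherwise there are $R_j\to\infty$ with $\sum_j\VQ(M_j>R_j2^j)=\infty$. The blocks are disjoint, so one $Q\in\mathscr Q$ attains at least half of each term. Then $M_j>R_j2^j$ infinitely often $Q$-a.s., by the Borel-Cantelli lemma. This contradicts \eqref{eq:bounded}.

Apply Theorem \ref{th:comp} to the block $\mathcal I_j$, with both $R$ and $\epsilon$ there equal to $R2^j$, and with $A_m=\{|z|>2R2^j\}$. It gives $\upCapc(M_j>2R2^j)\le2\Gamma(d,1)\VQ(M_j>R2^j)$. Hence surely
\begin{equation}\label{eq:growth}
\max_{n\le n_j}|S_n|\le5R2^j\quad\text{for all large }j,
\end{equation}
and $S_n/a_n$ is surely bounded.

\emph{Step 2: a dichotomy.} Call $(x,\epsilon,l)$ a \emph{test} if $x\in\R^d$, $0<\epsilon\le1$, and $l$ is an integer with $10R2^{-l}\le\epsilon$. For a test, \eqref{eq:growth} shows that surely
\begin{equation}\label{eq:past}
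|S_{n_{j-l}}|\le\epsilon a_n\quad\text{for all large $j$ and all }n\in\mathcal I_j.
\end{equation}
We prove two statements.
\begin{description}
\item[\rm(A)] If a test has $\Sigma(x,3\epsilon,l)<\infty$, then surely $|S_n/a_n-x|\ge\epsilon$ for all large $n$.
\item[\rm(B)] Given countably many tests with $\Sigma(x,3\epsilon,l)=\infty$, there is one $Q\in\mathscr Q$ under which, almost surely and for each of these tests, $|S_n/a_n-x|<4\epsilon$ infinitely often.
\end{description}

For (A), apply Theorem \ref{th:comp} to the steps with indices in $(n_{j-l},n_j]$, with $2R2^j$ in place of $R$ and $\epsilon2^{j-1}$ in place of $\epsilon$. As the target at time $n\in\mathcal I_j$ take the open ball with center $a_nx$ and radius $2\epsilon a_n$. At the other times take the empty set. We get
\begin{align*}
&\upCapc\Big(\bigcup_{n\in\mathcal I_j}\{|S_n-S_{n_{j-l}}-a_nx|<2\epsilon a_n\}\Big)\\
&\quad\le\Gamma(d,4R/\epsilon)\Big\{\max_{n\in\mathcal I_j}\VQ\big(|S_n-S_{n_{j-l}}-a_nx|<3\epsilon a_n\big)+\sum_{i=j-l+1}^j\VQ(M_i>R2^i)\Big\}.
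\end{align*}
The right side is summable in $j$. Together with \eqref{eq:past}, this proves (A).

For (B), list the tests so that each appears infinitely often, and choose the marginals of $Q$ in stages. Suppose that $\mu_1,\ldots,\mu_m$ have been chosen and that the next test is $(x,\epsilon,l)$. The series $\Sigma(x,3\epsilon,l)$ diverges along some residue class of $j$ modulo $l$. Take finitely many $j$ in this class, with $n_{j-l}\ge m$, whose terms are positive and have sum at least $2$. The windows $(n_{j-l},n_j]$ are disjoint. On each window choose marginals which attain at least half of the corresponding term, and fill the gaps arbitrarily.

Under the resulting $Q$, each test has a sequence of independent events of the form $\{|S_n-S_{n_{j-l}}-a_nx|<3\epsilon a_n\}$, $n\in\mathcal I_j$, whose probabilities have infinite sum. The Borel-Cantelli lemma and \eqref{eq:past} give (B).

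\emph{Step 3: the set $\K$.} Consider the countably many tests in which $x$ and $\epsilon$ are rational. Remove from $\R^d$ the open ball with center $x$ and radius $\epsilon$ for each of them with $\Sigma(x,3\epsilon,l)<\infty$. Let $\K$ be the closed set which remains. By (A), surely $C\{S_n/a_n\}\subset\K$. As the sequence is surely bounded, $\K\ne\emptyset$ and (a) holds.

Let $Q^*$ be given by (B) for all the other rational tests. Let $y\in\K$, and let $\epsilon\in(0,1]$ be rational. Choose a rational test $(x,\epsilon,l)$ with $|x-y|<\epsilon$. Its ball contains $y$ and so was not removed. Hence $|S_n/a_n-y|<5\epsilon$ infinitely often, outside a $Q^*$-null set which does not depend on $y$ or $\epsilon$. Therefore $C\{S_n/a_n\}=\K$ $Q^*$-a.s. In particular $\K$ is bounded, and so compact. The rest of (b) follows from Lemma \ref{lem:link}(c).

If $x\in\K$, then (A) and (b) show that $\Sigma(x,3\epsilon,l)=\infty$ for every test $(x,\epsilon,l)$. As $\Sigma$ is non-decreasing in $\epsilon$, \eqref{eq:Sigma} follows. Conversely, suppose that \eqref{eq:Sigma} holds for every $\epsilon$ and all large $l$. By (B), $x$ is almost surely a limit point under some $Q\in\mathscr Q$, and so $x\in\K$ by (a). This proves (c). $\Box$

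\bigskip
{\bf Proof of Theorem \ref{th:explicit}}. The $Y_n$ are independent, and the images of the $\Theta_n$ represent them as in \eqref{eq:rep}. Under every $Q\in\mathscr Q$, almost surely $X_n=Y_n$ for all large $n$. So both sequences satisfy \eqref{eq:bounded}, and by Theorem \ref{th:main} they have the same set $\K$. We may thus assume $X_n=Y_n$.

Enlarge $R$ in \eqref{eq:blocks} so that, for all $i$, we have $|X_k|\le R2^i$ for $k\in\mathcal I_i$ and $\rho_i:=\VQ(M_i>R2^i)\le1/2$. Then
$$Q(M_i>3mR2^i)\le\rho_i^m,\qquad m\ge1,\ Q\in\mathscr Q.$$
This follows by induction on $m$. At the first passage of the level $3(m-1)R2^i$ the overshoot is at most $R2^i$. A further displacement of more than $2R2^i$ is then needed, and this has conditional probability at most $\rho_i$. Since $\sum_{i\le j}3(j-i+1)2^i=12\cdot2^j$, we obtain
\begin{equation}\label{eq:whole}
\sum_j\VQ\Big(\max_{n\le n_j}|S_n|>12R2^j\Big)\le\sum_j\sum_{i\le j}\rho_i^{j-i+1}\le2\sum_i\rho_i<\infty.
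\end{equation}
If $24R2^{-l}\le\epsilon$, then $|S_{n_{j-l}}|\le\epsilon a_n$ for $n\in\mathcal I_j$, outside events whose $\VQ$-values are summable in $j$. So Theorem \ref{th:main}(c) becomes
\begin{equation}\label{eq:crit}
x\in\K\iff\sum_j\max_{n\in\mathcal I_j}\VQ(|S_n-a_nx|<\epsilon a_n)=\infty\ \text{ for all }\epsilon>0.
\end{equation}
Also, by \eqref{eq:whole}, Lemma \ref{lem:link}(a) and \eqref{eq:kol}, there is a constant $C$ such that, for large $n$,
\begin{equation}\label{eq:var}
\sum_{k\le n}\sup_{\mu\in\mathcal P_k}\Var(\mu)\le Ca_n^2.
\end{equation}

Markov's inequality gives $\VQ(|S_n-a_nx|<\epsilon a_n)\le\psi_n(x,\epsilon)$. For the reverse bound, consider
$$\sum_{k\le n}\log\mu_k[e^{\langle\lambda,z\rangle}]-a_n(\langle\lambda,x\rangle-\epsilon|\lambda|).$$
This function is continuous and concave in $(\mu_1,\ldots,\mu_n)$ on the compact convex set $\prod_{k\le n}\mathcal P_k$, and it is continuous and convex in $\lambda$. By the minimax theorem (Sion (1958)), one product measure $\mu$ with $\mu_k\in\mathcal P_k$ satisfies
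$$\psi_n(x,\epsilon)=\inf_\lambda e^{\epsilon a_n|\lambda|}\mu\big[e^{\langle\lambda,S_n-a_nx\rangle}\big].$$
As $\max_{k\le n}c_k=o(a_n)$, the steps $(X_k-\mu_k[z])/(\epsilon a_n)$ have norm at most $\eta$ for large $n$. Apply Lemma \ref{lem:reverse} to them with $N=0$, noting that $v\le C/\epsilon^2$ by \eqref{eq:var}. With Lemma \ref{lem:link}(a) this yields
$$\psi_n(x,\epsilon)\le C'\,\VQ(|S_n-a_nx|<5\epsilon a_n)$$
for large $n$, where $C'$ does not depend on $n$. The theorem now follows from \eqref{eq:crit}. $\Box$

\bigskip
{\bf Proof of Corollary \ref{cor:slln}}. By Theorem \ref{th:main}, (i) implies quasi-sure convergence. Under (CC) the converse follows from Lemma \ref{lem:link}(c).

Assume (i). Then $X_n/a_n\to0$ a.s. under every $Q\in\mathscr Q$. Choosing nearly maximizing marginals, we see from the Borel-Cantelli lemma that $\sum_n\VQ(|X_n|>\epsilon a_n)<\infty$ for every $\epsilon>0$. By Lemma \ref{lem:link}, $\upCapc(|X_n|>2\epsilon a_n)\le\VQ(|X_n|>\epsilon a_n)$. A diagonal choice now gives \eqref{eq:small}.

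Let $\epsilon>0$. Since $\K=\{0\}$, Theorem \ref{th:explicit} gives $\delta>0$ with $\sum_j\max_{n\in\mathcal I_j}\psi_n(\epsilon,\delta)<\infty$. Put $T_n=\sum_{k\le n}Y_k$ and fix $Q\in\mathscr Q$. Then $T_n/a_n\to0$ $Q$-a.s. with bounded variances by \eqref{eq:var}, so $Q[T_n]/a_n\to0$. For large $n$, Jensen's inequality therefore shows that the expression minimized in $\psi_n(\epsilon,\delta)$ is at least $1$ when $\lambda<0$. When $\lambda\ge0$, it is at least $e^{-\lambda\epsilon a_n}\prod_{k\le n}\Sbep[e^{\lambda Y_k}]$. So the infimum in (ii) with the plus sign is at most $\psi_n(\epsilon,\delta)$. The minus sign is treated in the same way.

Assume (ii), and fix $Q\in\mathscr Q$ and $\epsilon>0$. Markov's inequality gives
$$\sum_j\max_{n\in\mathcal I_j}Q(|T_n|>\epsilon a_n)<\infty.$$
In particular $\max_{n\le n_j}Q(|T_n|>\epsilon2^j)\to0$. For large $j$ with $\mathcal I_j\ne\emptyset$, Ottaviani's inequality then yields
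$$Q\Big(\max_{n\le n_j}|T_n|>3\epsilon2^j\Big)\le2Q(|T_{n_j}|>\epsilon a_{n_j}).$$
The right side is summable over these $j$. Hence $T_n/a_n\to0$ $Q$-a.s., and (i) follows from \eqref{eq:small} and Lemma \ref{lem:link}(a). $\Box$

\end{document}
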